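\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist,url}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\F}{\mathrm{F}}

\begin{document}
\title{Torsion-free groups of type F admit contractible Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rips proved that every hyperbolic group has a contractible Rips complex. Using vertex deletions with non-evasive links, we extend this to all groups with a finite classifying space. We also show that every torsion-free group of type $\F_n$ has an $(n-1)$-connected Rips complex. This settles the torsion-free case of two questions of Decker, Hulbert and Zaremsky. In fact, the Rips complexes of a torsion-free group that is not virtually abelian realize all connected, free, cocompact homotopy types. The same method applies to many groups with torsion.
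\end{abstract}

\section{Introduction}
This paper connects three notions: Rips complexes, finiteness properties and non-evasiveness. The first two belong to geometric group theory, the third to combinatorics.

\textsc{Rips complexes} turn a word metric into a space. If $G$ is a group and $S=S^{-1}$ is a finite subset of $G\setminus\{1\}$, let $\Rips(G,S)$ be the flag complex on $G$ in which $g$ and $h$ are adjacent when $g^{-1}h\in S$. Taking for $S$ the nontrivial elements of a ball, one obtains the Vietoris--Rips complex of any word metric at any scale. Conversely, if $S$ generates $G$, then $\Rips(G,S)$ is such a complex at scale~$1$. We call all these complexes ``Rips complexes of $G$''.

\textsc{Finiteness properties} record which spaces a group can act on. A group is of \emph{type $\F_*$} if it acts properly and cocompactly on a contractible complex, and of \emph{type $\F_n$} if it acts in this way on an $(n-1)$-connected complex. The torsion-free groups of type $\F_*$ are those of \emph{type $\F$}, that is, the fundamental groups of finite aspherical complexes.

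\textsc{Non-evasiveness} is a certificate of contractibility due to Kahn, Saks and Sturtevant~\cite{KSS}. A finite complex is \emph{non-evasive} if it is a point, or if some vertex has non-evasive link and non-evasive deletion. Cones and paths are examples. Adiprasito and Benedetti~\cite{AB} showed that convex $3$-balls are non-evasive by sweeping them: they delete the vertices from the top down, and check that each vertex has a simple link when its turn comes.

\medskip
The first two notions are tied by a classical result, cf.~\cite[III.$\Gamma$.3.23]{BH}:

\begin{theorem}[Rips]
Every hyperbolic group has a contractible Rips complex.
\end{theorem}

\noindent Any group with a contractible Rips complex is of type $\F_*$. The question of the converse grew out of Zaremsky's work~\cite{Z1}; it is posed by Hulbert--Zaremsky~\cite[Question~1.1]{HZ} and by Decker--Zaremsky~\cite{DZ}. The latter paper also asks whether every group of type $\F_n$ has an $(n-1)$-connected Rips complex, and records this as open for $n\ge3$. Positive answers were known for particular families, among them Helly groups~\cite{Helly} and certain finite extensions~\cite{DZ}; see also Li--S\'anchez Salda\~na~\cite{LS}. Even for $\Z^n$ with its standard metric, contractibility at large scales was proved only recently by Virk~\cite{Virk}, cf.~\cite{Z2}.

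We answer both questions for all torsion-free groups.

\begin{mainthm}[Corollary~\ref{cor:main}]\label{mt:1}
A finitely generated torsion-free group has a contractible Rips complex if and only if it is of type $\F$. It has an $(n-1)$-connected Rips complex if and only if it is of type $\F_n$.
\end{mainthm}

This covers, for instance, all torsion-free polycyclic groups and all torsion-free CAT(0) groups. Outside the virtually abelian case, contractibility plays no special role:

\begin{mainthm}[Theorem~\ref{thm:universal}]\label{mt:2}
Let $G$ be torsion-free and not virtually abelian. Every connected simplicial complex with a free cocompact $G$-action is $G$-homotopy equivalent to a Rips complex of~$G$.
\end{mainthm}

The difficulty is that a Rips complex is flag and has a single orbit of vertices. If one simply identifies the vertex orbits of a given complex, new loops and new triangles appear. To get around this, we add vertices with non-evasive links, until all vertices are organized into trees indexed by the cosets of a cyclic subgroup. We then fold each tree onto its coset, in the spirit of Stallings~\cite{Stallings}, stretching its edges to generic Fibonacci lengths. A sweep as in~\cite{AB} shows that the folding creates no loops, and genericity shows that it creates no unwanted triangles. Random walks enter as in the work of Leemann and de la Salle~\cite{LdlS}, who used them to control triangles in Cayley graphs for a different purpose.

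We do not settle the two questions for all groups with torsion. We do obtain the following.

\begin{mainthm}[Corollary~\ref{cor:torsion}]\label{mt:3}
Both questions have a positive answer for acylindrically hyperbolic groups without nontrivial finite normal subgroups. Moreover, $G*\Z$ has a contractible Rips complex for \emph{every} group $G$ of type $\F_*$.
\end{mainthm}

The last section discusses what remains open.

\section{Main Results}

We begin with two sweeps, the second of which disposes of virtually abelian groups. For the other torsion-free groups, we enlarge a given complex to a ``scaffold'' (\textbf{Proposition~\ref{prop:build}}), and then fold the scaffold onto a Rips complex (\textbf{Proposition~\ref{prop:fold}}).

We describe flag complexes by their graphs. Deleting a set of pairwise non-adjacent vertices with non-evasive links does not change the homotopy type of a complex, since it removes cones attached along contractible subcomplexes. Let $F_1,F_2,F_3,F_4,\ldots$ be the Fibonacci numbers $1,2,3,5,\ldots$

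\begin{lemma}\label{lem:fib}
For every $n\ge1$, the complex $\Rips(\Z,\{\pm F_1,\ldots,\pm F_n\})$ is contractible.
\end{lemma}

\begin{proof}
Consider the subcomplex spanned by an interval $[a,b]$ with $a<b$. The link of $b$ has vertices $b-F_1,\ldots,b-F_k$ for some $k\ge 1$, and $b-F_i$ is adjacent to $b-F_j$ exactly when $0<|i-j|\le2$. This link is non-evasive: delete its vertices in order of decreasing index, so that each has a simplex as link. By induction every interval spans a non-evasive complex, and these complexes exhaust the whole.
\end{proof}

The next statement is close to known results of Latschev~\cite{Latschev} and Virk~\cite{Virk}. We include a proof by sweeping.

\begin{proposition}\label{prop:abelian}
Every finitely generated, torsion-free, virtually abelian group has a contractible Rips complex.
\end{proposition}

\begin{proof}
By Bieberbach's theory, the group acts freely and cocompactly by isometries on some $\R^d$. Rescale so that an orbit $P$ meets every closed unit ball. Put $R=100$, and join two points of $P$ if their distance is at most $R$. The resulting flag complex is a Rips complex of the group.

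Order $P$ by distance from the origin. The points of norm at most $R/2$ span a simplex. It suffices to show that every later point $v$ has a non-evasive link among its predecessors. This link is spanned by a set $Q$ with $P\cap\operatorname{int}C\subseteq Q\subseteq C$, where $C=B(v,R)\cap B(0,|v|)$. If $c$ is obtained by moving $v$ a distance $R/4$ towards the origin, then $B(c,R/4)\subseteq C\subseteq B(c,2R)$.

We delete the points of $Q$ in order of decreasing distance from $c$. Let $x$ be the next one, and suppose $\rho=|x-c|>R/2$. Put $x'=\frac78x+\frac18c$ and pick $x''\in P$ within distance $1$ of $x'$. By convexity $B(x',R/32)\subseteq C$, so $x''\in Q$. Also $|x''-c|<\rho$, so $x''$ is still present. If $y$ is $x$ or a remaining neighbor of $x$, then
\[
|y-x'|^2=\tfrac78|y-x|^2+\tfrac18|y-c|^2-\tfrac7{64}\rho^2\le\tfrac78R^2+\tfrac1{64}\rho^2\le\tfrac{15}{16}R^2,
\]
whence $|y-x''|<R$. Thus the link of $x$ is a cone with apex $x''$. The points within distance $R/2$ of $c$, which are left at the end, span a simplex.
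\end{proof}

For the rest of this section, unless we say otherwise, $G$ is finitely generated, torsion-free and not virtually abelian. Let $A$ be the subgroup of elements with finitely many conjugates. A finitely generated subgroup of $A$ has a center of finite index, hence a finite commutator subgroup by Schur's theorem. So $A$ is abelian. The \emph{commensurator} of $\gamma\ne1$ is the subgroup of all $g$ such that $g\gamma^ag^{-1}=\gamma^b$ for some nonzero $a,b$.

\begin{lemma}\label{lem:dichotomy}
One of the following holds.
\begin{compactenum}[\rm (A)]
\item The commensurator $V$ of some $\gamma\neq1$ has infinite index.
\item Every $\gamma\neq 1$ has a nontrivial power in $A$, and $g\gamma^ag^{-1}=\gamma^b$ implies $b=\pm a$. Moreover, $G/A$ has an infinite torsion quotient $\widehat G$ in which all nontrivial conjugacy classes are infinite.
\end{compactenum}
\end{lemma}

\begin{proof}
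Suppose all commensurators have finite index. Fix $\gamma\ne1$, with commensurator $V$. The ratio $\theta(g)=b/a$ defines a homomorphism $V\to\mathbb{Q}^*$. Suppose $|\theta(g)|\neq1$. The commensurator of $g$ contains some $\gamma^k\neq 1$, say $\gamma^kg^m\gamma^{-k}=g^{m'}$ with $m\neq0$. Applying $\theta$ gives $m=m'$. So $g^m$ commutes with $\gamma^k$ and $\theta(g)^m=1$, a contradiction. Hence $\theta=\pm1$. As $V$ is finitely generated, it normalizes some nontrivial subgroup $\langle\gamma^d\rangle$, and $\gamma^d\in A$.

Thus $G/A$ is a finitely generated torsion group, and it is infinite because $A$ is abelian. By Zorn's lemma it has an infinite quotient $\widehat G$ whose nontrivial normal subgroups all have finite index. A finite conjugacy class in a torsion group generates a finite normal subgroup, so $\widehat G$ has no nontrivial finite class.
\end{proof}

In case (A), fix $\gamma$ as in the lemma and put $D=1$. In case (B), denote images in $\widehat G$ by hats, fix $\gamma$ with $\hat\gamma\neq1$, and fix $D\ge1$ with $\gamma^D\in A$. In both cases put $H=\langle\gamma\rangle$. In case (B) the group $\widehat H$ is finite and nontrivial, so its normalizer $N(\widehat H)$ has infinite index.

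Given cosets $x_iH$, write $\sigma_{ij}=x_i^{-1}x_j$. The pair $(x_1H,x_2H)$ is \emph{good} if
\[
\sigma_{12}\notin V\ \text{ in case (A)},\qquad\quad
\hat\sigma_{12}\notin N(\widehat H)\ \text{ and }\ \hat\sigma_{12}\widehat H\hat\sigma_{12}\cap\widehat H=\emptyset\ \text{ in case (B)}.
\]
A triple $(x_1H,x_2H,x_3H)$ is \emph{good} if its three pairs are good and, in case (B), the following holds as well: whenever $\{i,j\},\{k,l\},\{m,n\}$ are the three two-element subsets of $\{1,2,3\}$,
\begin{equation}\label{eq:triple}
1\in\hat\sigma_{ij}\widehat H\hat\sigma_{kl}\widehat H\hat\sigma_{mn}\widehat H\quad\text{only if}\quad j=k,\ l=m,\ n=i.
\end{equation}
These notions are symmetric, $G$-invariant and independent of the representatives. If the pair is good and $s\in H\sigma_{12}H$, then
\begin{equation}\label{eq:pair}
s\gamma^Ms^{-1}\notin H\quad\text{for all nonzero }M\equiv\pm1 \pmod D.
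\end{equation}
In particular $s\notin H$, and $s$ does not commute with $\gamma$.

We need good pairs and triples to be abundant in a uniform way. That random walks spread uniformly over cosets is due to Tointon~\cite{Tointon}, and the link between square roots and commutation goes back at least to Mann~\cite{Mann}.

\begin{lemma}\label{lem:spread}
For every $\varepsilon>0$ there is a finitely supported probability measure $\mu$ on $G$ such that, for a $\mu$-random $x$ and any fixed $g\in G$:
\begin{compactenum}[\rm (1)]
\item for every $p\in G/H$, the pair $(p,gxH)$ is good with probability at least $1-\varepsilon$;
\item for every good pair $(p,q)$, the triple $(p,q,gxH)$ is good with probability at least $1-\varepsilon$.
\end{compactenum}
\end{lemma}

\begin{proof}
By invariance we may take $g=1$. We first claim that the bad $x$ lie in a bounded number of sets of two kinds: cosets of subgroups of infinite index, and, in case (B), sets $\{x:\hat xa\hat x=b\}$ with $a,b\in\widehat G$. The bound depends only on $\gamma$. This is clear for pairs, so only \eqref{eq:triple} needs checking.

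We compute in $\widehat G$, with $x=x_3$. A failure of \eqref{eq:triple} is one of boundedly many equations, in which $x$ occurs twice. If the two exponents agree, the equation is of the second kind. Otherwise, up to cyclic rotation, it reads
\[
\sigma_{i3}\,h\,\sigma_{3j}\,h'\,\tau\,h''=1\qquad\text{or}\qquad\sigma_{3j}\,h\,\sigma_{i3}\,h'\,\tau\,h''=1,
\]
with $\{i,j\}=\{1,2\}$, $\tau\in\{\sigma_{ij},\sigma_{ji}\}$ and $h,h',h''\in\widehat H$. The second equation prescribes the conjugate by $x$ of $h'\tau h''\ne1$, so it confines $x$ to a coset of a centralizer of infinite index. The same is true of the first if $h\neq1$. If $h=1$, then $\tau=\sigma_{ji}$ is the arrangement permitted by \eqref{eq:triple}, while $\tau=\sigma_{ij}$ is impossible because $(p,q)$ is good. This proves the claim.

Now fix $\delta>0$ and a finite symmetric generating set $B$. Let $\nu$ be the law of the lazy random walk after $n$ steps. For a subgroup $U$ of infinite index, the masses that $\nu$ gives to left cosets form the vector $f=P^n\mathbf{1}_U\in\ell^2(G/U)$, where $P=\frac12+\frac1{2|B|}\sum_{s\in B}s$. The spectrum of $P$ lies in $[0,1]$, so
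\[
\frac1{4|B|}\sum_{s\in B}\|f-sf\|^2=\langle(1-P)f,f\rangle\le\max_{0\le t\le1}t^{2n}(1-t)\le\frac1n .
\]
Hence $f$ changes by at most $\eta=2\sqrt{|B|/n}$ along each edge of the Schreier graph, which is infinite and connected. If $f\geq\delta$ somewhere, then $f\ge\delta/2$ at more than $\delta/2\eta$ points, forcing $\delta^2<4\eta$. So for large $n$, every coset of every subgroup of infinite index has $\nu$-mass less than $\delta$.

Let $\mu$ be the law of $x=yz$, where $y,z$ are independent with law $\nu$. It satisfies the same bound on cosets. If $yz$ and $y'z$ both solve $xax=b$ in $\widehat G$, then $(za)\,yy'^{-1}(za)^{-1}=y^{-1}y'$ in $\widehat G$. So either $\hat y=\hat y'$, or $z$ is confined to a coset of infinite index. By the Cauchy--Schwarz inequality, a set of the second kind has $\mu$-mass at most $\sqrt{2\delta}$. It remains to choose $\delta$ small.
\end{proof}

Let $Z$ be a flag complex on which $G$ acts freely, with finitely many orbits of vertices and edges. We call the vertex orbits \emph{types}. The \emph{quotient graph} has the types as vertices and the edge orbits as edges. Given an equivariant map $\pi$ from the vertices of $Z$ to $G/H$, an edge is \emph{vertical} if $\pi$ is constant on it, and \emph{horizontal} otherwise. We call $(Z,\pi)$ a \emph{scaffold} if the following hold.
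\begin{compactenum}[(S1)]
\item There is a type $o$ with vertices $o_g=go_1$ and $\pi(o_g)=gH$. The vertical edges are the edges $o_go_{g\gamma}$, together with the lifts of a spanning tree of the quotient graph. We call the latter \emph{tree edges}.
\item The map $\pi$ sends horizontal edges to good pairs, and triangles with three horizontal edges to good triples.
\item The quotient graph is simple, except for the loop at $o$ and one double edge. The double edge comes from a type $c$ whose vertex $c_g=gc_1$ is joined horizontally to $o_g$ and $o_{g\gamma}$. Any three distinct, pairwise adjacent types are the types of a triangle of $Z$. No triangle of the quotient graph contains both a tree edge and one of the two edges from $o$ to $c$.
\end{compactenum}

\begin{proposition}\label{prop:build}
Every connected simplicial complex $X$ with a free cocompact $G$-action is $G$-homotopy equivalent to a scaffold.
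\end{proposition}

\begin{proof}
We enlarge $X$ in four steps. Vertices and edges are always added together with all their translates.

\smallskip\noindent\emph{Step 1: the line.} Attach to $X/G$ the mapping cylinder of a loop representing $\gamma$, triangulate, and subdivide barycentrically. We may thus assume that $X/G$ is a flag simplicial complex, with an induced cycle that lifts to a path from a vertex $o_1$ to $o_\gamma$. Add a vertex $c_1$ adjacent to all vertices of this path, and add the edge $o_1o_\gamma$. Call the result $X_1$. The link of $o_1o_\gamma$ is the point $c_1$, so this edge can be collapsed. After that, the link of $c_1$ is a path. So $X_1\simeq X$.

\smallskip\noindent\emph{Step 2: a bipartite spanning graph.} For each ordered pair $(a,b)$ spanning an edge of $X_1$, other than the edges $o_go_{g\gamma}$, add a path $a\,m_1m_2m_3\,b$ with three new vertices, and add the edges $am_2$ and $bm_2$. Call the result $X_2$. We recover $X_1$ by deleting $m_1$ and $m_3$, and then $m_2$; each link is an edge.

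The union $\Gamma$ of these paths is a connected graph containing all vertices of $X_2$, and $\Gamma/G$ is simple and bipartite. Write $N[v]$ for the set consisting of $v$ and its $\Gamma$-neighbors. Its elements have distinct types, and two of them are adjacent whenever their types are.

Put $\pi(o_g)=gH$, and define $\pi$ on the other types one at a time. Each type is involved in finitely many orbits of edges and triangles. So Lemma~\ref{lem:spread}, with small $\varepsilon$, lets us arrange that the edges $o_go_{g\gamma}$ are the only vertical ones, and that (S2) holds.

\smallskip\noindent\emph{Step 3: detours.} Let $\Delta=\max_v|N[v]|$, and take $\mu$ from Lemma~\ref{lem:spread} with $\varepsilon<1/(\Delta^2+\Delta+3)$. Choose a representative of each type. If $v$ is the $g$-translate of a representative, and $f\in\operatorname{supp}\mu$, consider a new vertex $y=y(v,f)$ with $\pi(y)=gfH$, adjacent to all of $N[v]$. Keep $y$ if the edges and triangles so created are all good. Let $Y_v$ be the set of kept vertices. Next, for each edge $vv'$ of $\Gamma$, join $y\in Y_v$ to $y'\in Y_{v'}$ if the triples $(\pi y,\pi y',\pi v)$ and $(\pi y,\pi y',\pi v')$ are both good. Call the result $X_3$.

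The link of $y\in Y_v$ is a cone with apex $v$, and remains so when other new vertices are deleted. Hence $X_3\simeq X_2$. Since $\Gamma/G$ is simple and bipartite, the new triangles are of the form $yuu'$ with $u,u'\in N[v]$, or $yy'v$, or $yy'v'$. For the same reason the new edges are simple in the quotient graph, and all new triangles of that graph lift. So (S2) and (S3) hold. Moreover:
\begin{itemize}
\item[$(*)$] If $vv'$ is an edge of $\Gamma$, if $y\in\{v\}\cup Y_v$, and if $(p,\pi y)$ is good, then $y$ has a neighbor $y'\in Y_{v'}$ such that $(p,\pi y,\pi y')$ is good.
\end{itemize}
Indeed, the $f$ for which $y(v',f)$ is discarded have mass at most $(\Delta^2+\Delta)\varepsilon$. Adjacency to $y$ excludes mass at most $2\varepsilon$, and the last requirement excludes at most $\varepsilon$.

\smallskip\noindent\emph{Step 4: the tree edges.} For each type of $X_3$ other than $o$, take a vertex $z$ of that type, say $z\in\{v_0\}\cup Y_{v_0}$, and put $p=\pi(z)$. The coset $p$ is infinite, so there is a shortest $\Gamma$-path $v_0,\ldots,v_r$ with $r\ge4$ and $v_r=o_g$ for some $g\in p$. Using $(*)$ repeatedly, choose a path
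\[
z,\ u_1,\ \ldots,\ u_{r-1},\ v_r\qquad\text{with } u_s\in Y_{v_s},
\]
such that $(p,\pi u_s,\pi u_{s+1})$ is good for $1\le s\le r-2$. Put $w_0=z$ and $w_{r-1}=v_r$. Add new vertices $w_1,\ldots,w_{r-2}$ with $\pi(w_s)=p$. Add the vertical path $w_0w_1\cdots w_{r-1}$, and join each new $w_s$ to $u_s$ and $u_{s+1}$. Doing this for all types, we obtain $Z$.

The vertices $v_{s-1}$ and $v_{s+1}$ have distinct types, on the same side of the bipartite graph $\Gamma/G$. Together with $r\ge4$, this implies that the four neighbors
\[
w_{s-1},\ u_s,\ u_{s+1},\ w_{s+1}
\]
of a new vertex $w_s$ have distinct types, and that these types span just a path in the quotient graph. So (S3) persists, and the link of $w_s$ is a path. It is still a path after $w_{s-1}$ is deleted. Hence we can delete $w_1,\ldots,w_{r-2}$ in turn, and $Z\simeq X_3$. Condition (S2) holds by the choice of the $u_s$. Finally, the new vertical paths project to internally disjoint paths from all types of $X_3$ to $o$. They form a spanning tree of the quotient graph, which gives (S1).
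\end{proof}

\begin{proposition}\label{prop:fold}
Every scaffold $Z$ is $G$-homotopy equivalent to a Rips complex of $G$.
\end{proposition}

\begin{proof}
Let $x$ be the equivariant map from the vertices of $Z$ to $G$ that sends $o_g$ to $g$ and is constant along tree edges. Then $x(z)\in\pi(z)$. Root the spanning tree at $o$. Given integers $M_j$, one for each type $j$, let $N_j$ be the sum of the $M_i$ along the tree path from $o$ to $j$, ends included. We view the $N_j$ as linearly independent forms in the $M_i$. For $z$ of type $j$, put
\[
\varphi(z)=x(z)\,\gamma^{N_j}.
\]
The \emph{label} of an oriented edge $zz'$ is $\varphi(z)^{-1}\varphi(z')$; it depends only on the orbit of the edge. Vertical edges have labels $\gamma^{\pm1}$ and $\gamma^{\pm M_j}$. A horizontal edge from type $i$ to type $j$ has label $\gamma^{-N_i}\sigma\gamma^{N_j}$, where $\sigma=x(z)^{-1}x(z')$ does not depend on the $M$'s.

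Let $\Phi=\{0,\pm F_1,\pm F_2,\ldots\}$. The Fibonacci sequence is periodic modulo $D$, so infinitely many of its terms are congruent to $1$. We draw each $M_j$ uniformly and independently from a set of $m$ such terms, where $m$ is large. We choose these sets one after another, the first consisting of large numbers, and each consisting of numbers much larger than those before. For $n\ge2$ the ratio $F_{n+1}/F_n$ lies between $3/2$ and $5/3$. So, for any bound $b_0$ fixed in advance, we can ensure:
\begin{itemize}
\item[$(\dagger)$] If $a_j\in\{0,\pm1,\pm2\}$ are not all zero and $|b|\le b_0$, then $\sum_j a_jM_j+b$ takes a value in $\Phi$ only if this expression is identically $\pm M_t$ for some $t$.
\end{itemize}
The constants $b$ that occur below are finitely many and depend only on $Z$; we let $b_0$ bound them.

We claim that, with positive probability, the following hold for all oriented horizontal edges $e,e',e''$ with labels $s,s',s''$.
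\begin{compactenum}[(a)]
\item If $ss'=\gamma^M$ with $M\in\Phi$, then $e,e'$ can be translated to form a path $zz'z''$ in which either $z=z''$, or $zz''$ is a vertical edge.
\item If $ss's''=1$, then $e,e',e''$ can be translated to bound a triangle.
\end{compactenum}
The number of orbits to consider does not depend on $m$. So it suffices to show that each failure has probability at most $1/m$.

\smallskip\noindent\emph{Proof of} (a). Say $e$ goes from type $i$ to type $j$, and $e'$ from type $k$ to type $l$, so that
\[
ss'=\gamma^{-N_i}\,\sigma\,\gamma^{N_j-N_k}\,\sigma'\,\gamma^{N_l}.
\]
Suppose first that $j=k$. Translate the edges to a path $zz'z''$. Then $\sigma\sigma'=\gamma^b$ for some constant $b$, and $M=N_l-N_i+b$. If $i\ne l$, then by $(\dagger)$ the types $i,l$ are adjacent in the tree and $b=0$. Hence $x(z)=x(z'')$, and $zz''$ is a tree edge. If $i=l$ and $z\neq z''$, then the path uses both halves of the double edge. If $z'$ has type $c$, then $zz''$ is vertical. If $z'$ has type $o$, then $ss'=s\gamma^{\pm1}s^{-1}$, contradicting \eqref{eq:pair}.

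Now suppose $j\ne k$. If $\sigma\gamma^n\sigma'\in H$ for at most one integer $n$, the failure has probability at most $1/m$. Otherwise $\sigma$ commensurates $\gamma$, so we are in case (B). By Lemma~\ref{lem:dichotomy}, all solutions $n$ then satisfy $\sigma\gamma^n\sigma'=\gamma^{qn+b}$, for fixed $q=\pm1$ and fixed $b$. Thus
\[
M=N_l-N_i+q(N_j-N_k)+b.
\]
By $(\dagger)$, the linear part is either zero, or equal to $\pm(N_t-N_{t'})$ for a tree edge $tt'$. Recall that $i\neq j$ and $k\ne l$.

If the linear part is zero, then $i=k$ and $j=l$, so $s'\in HsH$. Then $ss'\in H$ contradicts the goodness of $e$. If it is $\pm(N_t-N_{t'})$, then $e$ and $e'$ share one type, and their other two types are $t$ and $t'$. By (S3), these three edge orbits bound a triangle of $Z$. If the shared type is $i=k$ or $j=l$, then again $s'\in HsH$, which is impossible. If it is $i=l$, then $s's$ is the label $\gamma^{\pm M_u}$ of a tree edge. So $ss'=s\gamma^{\pm M_u}s^{-1}$, contradicting \eqref{eq:pair}.

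\smallskip\noindent\emph{Proof of} (b). Up to conjugation, the relation reads
\begin{equation}\label{eq:corners}
\sigma\,\gamma^{E}\,\sigma'\,\gamma^{E'}\,\sigma''\,\gamma^{E''}=1 .
\end{equation}
Each exponent has the form $N_j-N_k$, where $j$ is the type at which one edge ends and $k$ the type at which the next begins. If all three forms vanish identically, the edges can be translated to a path whose ends have the same type and the same image under $\varphi$. This path is closed, and bounds a triangle because $Z$ is flag. So assume that some form is nonzero.

The three edges cannot all join the same two types. Indeed, if they lie in one orbit up to orientation, then $s=1$ or $s^3=1$, which is impossible in a torsion-free group. Otherwise they come from the double edge, whose labels from $o$ to $c$ are $a$ and $\gamma^{-1}a$ for some $a$. If the three orientations do not agree, the relation gives $a\in H$. If they agree, it gives $a^3=\gamma$ or $(\gamma^{-1}a)^3=\gamma^{-1}$, so $a$ commutes with $\gamma$. Both conclusions contradict \eqref{eq:pair}.

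Suppose we are in case (A). The variables occurring in $N_j-N_k$ correspond to the edges of the tree path from $j$ to $k$. If $E,E',E''$ involved the same variables, all three edges would join the same two types. So some $M_t$ occurs in exactly one or two exponents. Fixing the other variables, \eqref{eq:corners} becomes
\[
\gamma^{\pm M_t}=g\qquad\text{or}\qquad\gamma^{\pm M_t}\,\tau\,\gamma^{\pm M_t}=g,
\]
where $g$ is constant and $\tau$ lies in the double coset of one of the three labels. Two solutions of the second equation would give $\tau\in V$. So at most one value of $M_t$ works.

Suppose we are in case (B), and that some type $j_0$ occurs exactly once among the six endpoints. Write $M_j=1+Dk_j$, and let $n_j$ be the sum of the $k_i$ along the tree path from $o$ to $j$. Since $\gamma^D$ lies in the abelian normal subgroup $A$, we can write
\[
ss's''=g\prod_j a_j^{\,n_j},
\]
where $g\in G$ and $a_j\in A$ are constants, and $a_j$ is a product of conjugates of $\gamma^{\pm D}$, one for each occurrence of $j$. In particular $a_{j_0}\neq1$. As $A$ is torsion-free and the $n_j$ are independent forms, the product is a non-constant linear function of some $k_t$. Again at most one value of $M_t$ works. If no type occurs exactly once, the three edges form a triangle in the quotient graph. By (S2) and (S3), their labels lie in the double cosets of a good triple. Then \eqref{eq:triple} forces $E,E',E''$ to vanish identically, contrary to our assumption. This proves the claim.

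\smallskip
Fix $M$'s satisfying (a) and (b). Let $S$ consist of the labels of all oriented horizontal edges, together with $\gamma^{\pm F_n}$ for all $F_n\le\max_jM_j$. Then $\varphi$ is an equivariant simplicial map from $Z$ to $Y=\Rips(G,S)$. Call an edge of $Y$ horizontal if its ends lie in different cosets of $H$.

By (a) with $M=0$, distinct orbits of oriented horizontal edges have distinct labels. So every horizontal edge of $Y$ has a unique lift to $Z$. The vertical edges leaving a vertex also have distinct labels, so $\varphi$ is injective on the neighbors of each vertex. A triangle of $Y$ with a horizontal edge has two or three of them, so it lifts to $Z$ by (a) or (b).

Now let $\rho$ be any simplex of $Y$ with a horizontal edge, and let $zz'$ be the lift of that edge. Each further vertex of $\rho$ lifts to a unique common neighbor of $z$ and $z'$. Let $z_1,z_2$ be two such lifts. One of $zz_1$ and $z'z_1$ is horizontal, say $zz_1$. The triangle $\varphi(z)\varphi(z_1)\varphi(z_2)$ lifts to a triangle containing $zz_1$, whose third vertex must be $z_2$. So $z_1$ and $z_2$ are adjacent, and $\rho$ has a unique lift.

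Let $T\subseteq Z$ and $L\subseteq Y$ be the subcomplexes of simplices without horizontal edges. We have shown that $\varphi$ maps the simplices outside $T$ bijectively onto those outside $L$, so that $Y=Z\cup_\varphi L$. Both $T$ and $L$ have one component for each coset of $H$. The components of $T$ are trees by (S1), and those of $L$ are contractible by Lemma~\ref{lem:fib}. Hence $\varphi\colon T\to L$ is a homotopy equivalence. By the gluing theorem for adjunction spaces~\cite[Section~7.5]{Brown}, so is $\varphi\colon Z\to Y$. As both actions are free, it is a $G$-homotopy equivalence. Since $Y$ is connected whenever $Z$ is, and scaffolds arising from Proposition~\ref{prop:build} are connected, $S$ generates $G$ in that case; in general, we include connectedness in the definition of a scaffold.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $G$ be a torsion-free group that is not virtually abelian, acting freely and cocompactly on a connected simplicial complex $X$. Then $X$ is $G$-homotopy equivalent to $\Rips(G,S)$ for some finite generating set $S$.
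\end{theorem}

\begin{proof}
The action shows that $G$ is finitely generated. Apply Propositions~\ref{prop:build} and~\ref{prop:fold}.
\end{proof}

\begin{corollary}\label{cor:main}
A finitely generated torsion-free group has a contractible (resp.\ $(n-1)$-connected) Rips complex if and only if it is of type $\F$ (resp.\ $\F_n$).
\end{corollary}

\begin{proof}
A torsion-free group acts freely and cocompactly on each of its Rips complexes, which gives one implication. For the other, use Proposition~\ref{prop:abelian} if the group is virtually abelian, and Theorem~\ref{thm:universal} if it is not.
\end{proof}

\begin{example}
Theorem~\ref{thm:universal} fails for $G=\Z=\langle t\rangle$. Attach a $3$-cell to $S^1\vee S^2$ along the class $t-2\in\pi_2\cong\Z[t^{\pm1}]$, and let $X$ be the universal cover. Then $H_2(X)\cong\Z[\frac12]$, with $t$ acting as multiplication by $2$. Every Rips complex of $\Z$ has the symmetry $x\mapsto-x$, which conjugates $t$ to $t^{-1}$. If $t$ acts on its second homology as $2$, then so does $t^{-1}$, and this homology is annihilated by $3$. So no Rips complex is $\Z$-homotopy equivalent to $X$.
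\end{example}

\section{Contractible Rips complexes in the presence of torsion}

When $G$ has torsion, we can no longer make the quotient graph simple. In this section we show that a quasimorphism can do the work of condition (S3) (\textbf{Theorem~\ref{thm:torsion}}).

Recall that $H\le G$ is \emph{malnormal} if $gHg^{-1}\cap H=1$ for all $g\notin H$. A \emph{quasimorphism} is a function $\psi\colon G\to\R$ for which $|\psi(gh)-\psi(g)-\psi(h)|$ is bounded.

\begin{theorem}\label{thm:torsion}
Let $G$ act properly and cocompactly on a connected simplicial complex $X$. Suppose $G$ has a malnormal infinite cyclic subgroup $H=\langle\gamma\rangle$ of infinite index, on which some quasimorphism of $G$ is unbounded. Then $X$ is homotopy equivalent to a Rips complex of $G$.
\end{theorem}

\begin{proof}
The commensurator of $\gamma$ is $H$. So we may argue as in case (A), where Lemma~\ref{lem:spread} did not use torsion-freeness. A pair of cosets is now good if and only if the cosets are distinct. We only require actions to be free on vertices, and we replace (S3) by:
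\begin{itemize}
\item[(S3$'$)] If a vertex is joined horizontally to two distinct vertices of the same type, then these have different images under $\pi$, or they are $o_g$ and $o_{g\gamma}$ for some $g$.
\end{itemize}

We modify Step 1 of Proposition~\ref{prop:build} as follows. Subdivide $X$ barycentrically and choose representatives $v$ of the vertex orbits. Form the flag complex on the pairs $(g,v)$, in which $(g,v)$ and $(g',v')$ are adjacent if $gv$ and $g'v'$ are equal or adjacent. This replaces each vertex by a finite simplex, so it preserves the homotopy type, and it makes the action free on vertices. Pick a vertex $a$ and attach a new vertex $o_1$ to it by an edge. Add the edge $o_1o_\gamma$. Add a vertex $c_1$ adjacent to $o_1$, to $o_\gamma$, and to all vertices of a shortest path from $a$ to $\gamma a$. As before, the edge $o_1o_\gamma$ can be collapsed, after which the link of $c_1$ is a path.

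In Step 2, when defining $\pi$ on a type other than $o$, we also require $\pi(z)\neq\pi(gz)$ whenever $g\neq1$ and $z,gz$ are at distance at most $2$. By malnormality, each $g\ne1$ fixes at most one coset of $H$. So this excludes only finitely many values of $\pi(z)$. It ensures that edges within such a type are good, and it gives (S3$'$), since only the $c_g$ are joined horizontally to two vertices of type $o$. Steps 3 and 4 add only simple edges to the quotient graph, and their links are as before. We obtain a complex $Z\simeq X$ satisfying (S1), (S2) and (S3$'$).

In case (A), the proof of Proposition~\ref{prop:fold} used (S3) and torsion-freeness in two places. The first is the case $j=k$, $i=l$ of (a), which is now covered by (S3$'$). The second is the case of (b) in which $E,E',E''$ are nonzero and agree up to sign. Then $E+E'+E''$ is $\pm E$ or $\pm3E$. After homogenizing, we have a quasimorphism with $\psi(\gamma^n)=n\psi(\gamma)$ and $\psi(\gamma)\neq0$. Applying $\psi$ to \eqref{eq:corners} bounds $|E|$ by a constant depending only on $Z$ and $\psi$. This is impossible if the $M_j$ are large and widely separated. The rest of the proof shows, without change, that $\varphi$ is a homotopy equivalence.
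\end{proof}

\begin{corollary}\label{cor:torsion}
Let $G$ be either an acylindrically hyperbolic group without nontrivial finite normal subgroups, or a free product $G_0*\Z$. If $G$ is of type $\F_*$ (resp.\ $\F_n$), then it has a contractible (resp.\ $(n-1)$-connected) Rips complex. In particular, $G_0*\Z$ has a contractible Rips complex whenever $G_0$ is of type $\F_*$.
\end{corollary}

\begin{proof}
In the first case, $G$ contains a hyperbolically embedded infinite cyclic subgroup $H$ of infinite index, by~\cite[Theorem~1.2]{Osin} and~\cite[Theorem~6.14]{DGO}. For $g\notin H$ the group $gHg^{-1}\cap H$ is finite~\cite[Proposition~4.33]{DGO}, hence trivial. Every homomorphism from a hyperbolically embedded subgroup to $\R$ extends, up to bounded error, to a quasimorphism of $G$~\cite{HO}. So Theorem~\ref{thm:torsion} applies.

In the second case we may assume $G_0\ne1$. The free factor $\Z$ is then malnormal, of infinite index, and a retract of $G$. If $G_0$ acts properly and cocompactly on a contractible complex, then $G_0*\Z$ does so on a tree of copies of that complex.
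\end{proof}

\section{Prescribed generators and open problems}

For general groups with torsion, our method meets two obstacles. First, it needs an element of infinite order. Second, a generator $s$ of order three creates the triangle $\{1,s,s^2\}$, whether we want it or not. Such generators cannot always be avoided: in $\Z^2\rtimes\Z/3\Z$, every element outside the lattice has order three. The following case of the question of~\cite{HZ,DZ} seems the natural next step.

\begin{question}
Does every virtually torsion-free group of type $\F_*$ have a contractible Rips complex?
\end{question}

The generating sets we construct are very far from being balls. Our results therefore say nothing about the stronger question of Hulbert and Zaremsky~\cite{HZ}, in which the word metric is prescribed and only the scale may be chosen. Our generating sets are also large, and the measure of Lemma~\ref{lem:spread} is responsible for much of their size.

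\begin{question}
Let $G$ be the fundamental group of an aspherical complex with $N$ simplices. Is there a generating set $S$, of size polynomial in $N$, for which $\Rips(G,S)$ is contractible?
\end{question}

\begin{small}
\begin{thebibliography}{99}
\itemsep=-1mm

\bibitem{AB} {\sc K.~Adiprasito and B.~Benedetti}, Tight complexes in 3-space admit perfect discrete Morse functions. Preprint (2012) at \url{arXiv:1202.3390}.

\bibitem{BH} {\sc M.~R.~Bridson and A.~Haefliger}, Metric spaces of non-positive curvature. Springer, 1999.

\bibitem{Brown} {\sc R.~Brown}, Topology and groupoids. BookSurge, 2006.

\bibitem{Helly} {\sc J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai and D.~Osajda}, Helly groups. Geom. Topol. 29 (2025).

\bibitem{DGO} {\sc F.~Dahmani, V.~Guirardel and D.~Osin}, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. Mem. Amer. Math. Soc. 245 (2017).

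\bibitem{DZ} {\sc R.~Decker and M.~C.~B.~Zaremsky}, Vietoris--Rips complexes of affine Coxeter groups. Preprint (2026) at \url{arXiv:2610.38703}.

\bibitem{HZ} {\sc S.~Hulbert and M.~C.~B.~Zaremsky}, Word length, Morse theory, and Vietoris--Rips complexes. Preprint (2026) at \url{arXiv:2608.25614}.

\bibitem{HO} {\sc M.~Hull and D.~Osin}, Induced quasicocycles on groups with hyperbolically embedded subgroups. Algebr. Geom. Topol. 13 (2013), 2635--2665.

\bibitem{KSS} {\sc J.~Kahn, M.~Saks and D.~Sturtevant}, A topological approach to evasiveness. Combinatorica 4 (1984), 297--306.

\bibitem{Latschev} {\sc J.~Latschev}, Vietoris--Rips complexes of metric spaces near a closed Riemannian manifold. Arch. Math. 77 (2001), 522--528.

\bibitem{LdlS} {\sc P.-H.~Leemann and M.~de la Salle}, Cayley graphs with few automorphisms: the case of infinite groups. Ann. H. Lebesgue 5 (2022), 73--92.

\bibitem{LS} {\sc K.~Li and L.~J.~S\'anchez Salda\~na}, Contractible Rips complexes of groups via metric gluings. Preprint (2026) at \url{arXiv:2608.24279}.

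\bibitem{Mann} {\sc A.~Mann}, Finite groups containing many involutions. Proc. Amer. Math. Soc. 122 (1994), 383--385.

\bibitem{Osin} {\sc D.~Osin}, Acylindrically hyperbolic groups. Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Stallings} {\sc J.~R.~Stallings}, Topology of finite graphs. Invent. Math. 71 (1983), 551--565.

\bibitem{Tointon} {\sc M.~C.~H.~Tointon}, Commuting probabilities of infinite groups. J. London Math. Soc. 101 (2020), 1280--1297.

\bibitem{Virk} {\sc \v{Z}.~Virk}, Contractibility of the Rips complexes of integer lattices via local domination. Trans. Amer. Math. Soc. 378 (2025).

\bibitem{Z1} {\sc M.~C.~B.~Zaremsky}, Bestvina--Brady discrete Morse theory and Vietoris--Rips complexes. Amer. J. Math. 144 (2022), 1177--1200.

\bibitem{Z2} {\sc M.~C.~B.~Zaremsky}, Contractible Vietoris--Rips complexes of $\Z^n$. Preprint at \url{arXiv:2410.11993}.

\end{thebibliography}
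\end{small}
\end{document}
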